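\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\hhh}{\mathcal{H}}
\newcommand{\gggg}{\mathcal{G}}
\newcommand{\fff}{\mathcal{F}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Sharp description of the Szlenk index]{The sharp form of the alternate description \\ of the Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Causey showed that the Szlenk index of a $w^*$ compact set can be computed from weakly null $\ell_1^+$ trees, at the cost of a factor $4$ in the parameter $\ee$. We show that the factor drops to $2$ if the order of the tree is multiplied by $\omega$, and that no further relation holds between the two scales of indices. Thus the best factor at level $\xi$ is $2$ if $\xi$ is a multiple of $\omega^\omega$, and $4$ otherwise. For dual unit balls we also compute the best factor at every level. It takes the values $2$, $3$, and $4$.
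\end{abstract}

\maketitle

\section{Introduction}

Szlenk \cite{Sz} devised his index to rule out a universal separable reflexive space. The index is defined in the dual, by repeatedly discarding $w^*$ open pieces of small diameter, but it is often easier to estimate in the space itself. Alspach, Judd, and Odell \cite{AJO} expressed the index of a separable space not containing $\ell_1$ through weakly null $\ell_1^+$ trees. Causey \cite[Theorem 2.2]{C1} obtained such a description for every $w^*$ compact subset $K$ of every dual space: there are trees $\hhh^K_\ee$ of sequences in the unit ball whose weak orders satisfy $Sz(K)=\sup_{\ee>0}o_w(\hhh^K_\ee)$. For fixed parameters $0<\delta<\ee$, his proof \cite[Lemma 3.4]{C1} gives
\begin{equation}\label{old} o_w(\hhh^K_\ee)\leqslant Sz_\delta(K),\qquad Sz_{4\ee}(K)\leqslant o_w(\hhh^K_\delta).\end{equation}
This comparison has since been used in renorming theory \cite{C3}, but we know of no work which improves it or decides whether it is sharp.

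In this work we determine exactly how the two scales of indices are related. We prove the additional estimate
\begin{equation}\label{new} Sz_{2\ee}(K)\leqslant \omega\, o_w(\hhh^K_\delta),\end{equation}
which halves the constant at all levels which are multiples of $\omega^\omega$. We then show that \eqref{old} and \eqref{new} are the only constraints: any behavior of the two scales which they allow, prescribed at all ordinals at once, is realized by a single set $K$. As an application, we find for each ordinal the best constant which can replace $4$ when $K=B_{X^*}$. Here the answer is different. For instance, it is $2$ at the levels $\omega$ and $\omega^\omega$, it is $3$ at $\omega^\omega+1$, and it is $4$ at $\omega^2$ and $\omega^\omega+2$.

Our main tool is the derivation associated with the Hausdorff measure of non-compactness. Derivations of this kind were studied by Raja \cite{R}, by Lancien, Proch\'azka, and Raja \cite{LPR}, and by Causey and Dilworth \cite{CD}. This one turns out to describe the weak derivatives of $\hhh^K_\ee$ with no loss of constant.

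\section{Definitions and the main theorem}

All Banach spaces are real. In a dual space, topological terms refer to the $w^*$ topology. We write $K^{(\xi)}$ for the Cantor--Bendixson derivatives of $K$ and $\xi\oplus\zeta$ for the natural sum of ordinals. Every derivation below is iterated transfinitely, taking intersections at limit ordinals.

For $K\subset X^*$ compact and $\ee>0$, the set $s_\ee(K)$ consists of those $f\in K$ such that $\diam(K\cap W)>\ee$ for all neighborhoods $W$ of $f$. The index $Sz_\ee(K)$ is the least $\xi$ with $s_\ee^\xi(K)=\varnothing$, or $\infty$ if there is none.

A \emph{hereditary tree} on $B_X$ is a set $\gggg\subset B_X^{<\nn}$ of finite sequences which contains all subsequences of its members. Its \emph{weak derivative} $(\gggg)'_w$ consists of those $t\in\gggg$ such that each weak neighborhood of $0$ contains some $x$ with $t\cat x\in\gggg$. The \emph{weak order} $o_w(\gggg)$ is the least $\xi$ with $(\gggg)^\xi_w=\varnothing$, or $\infty$. Thus $o_w(\gggg)>\xi$ exactly when the empty sequence lies in $(\gggg)^\xi_w$, and $o_w(\gggg)$ is never a limit ordinal. We put $\gggg(t)=\{u:t\cat u\in\gggg\}$, so that $(\gggg(t))^\xi_w=(\gggg)^\xi_w(t)$. Following \cite{C1}, let
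$$\hhh^K_\ee=\{t\in B_X^{<\nn}: \text{some } f\in K \text{ satisfies } f(x)\geqslant\ee \text{ for all } x\in t\}.$$
This contains the empty sequence if and only if $K\neq\varnothing$.

To compare the indices, we record for each ordinal $\xi\geqslant1$ the thresholds
$$\sigma_\xi(K)=\sup\{\ee>0: Sz_\ee(K)>\xi\},\qquad \tau_\xi(K)=\sup\{\ee>0:o_w(\hhh^K_\ee)>\xi\},$$
where $\sup\varnothing=0$. They determine $Sz_\ee(K)$ and $o_w(\hhh^K_\ee)$ for every $\ee$ which is not itself a threshold. In this notation, \eqref{old} says that $\tau_\xi(K)\leqslant\sigma_\xi(K)\leqslant4\tau_\xi(K)$.

Call a family $(a_\xi)_{\xi\geqslant1}$ of non-negative numbers, indexed by the ordinals, a \emph{profile} if it is non-increasing and $a_\lambda=\inf_{\xi<\lambda}a_\xi$ for each limit ordinal $\lambda$.

\begin{theorem}\label{main} For two families $(a_\xi)_{\xi\geqslant1}$, $(b_\xi)_{\xi\geqslant1}$ of real numbers, the following are equivalent.
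\begin{enumerate}[(i)]
\item There are a Banach space $X$ and a non-empty $w^*$ compact set $K\subset X^*$ with $\sigma_\xi(K)=a_\xi$ and $\tau_\xi(K)=b_\xi$ for all $\xi\geqslant1$.
\item Both families are profiles, and for all $\xi\geqslant1$,
$$b_\xi\leqslant a_\xi\leqslant4b_\xi\qquad\text{and}\qquad a_{\omega\xi}\leqslant2b_\xi.$$
\end{enumerate}
Moreover, \eqref{new} holds for every $w^*$ compact $K$ and all $0<\delta<\ee$.
\end{theorem}

Recall that $\omega\xi=\xi$ if and only if $\xi=\omega^\omega\gamma$ for some ordinal $\gamma$.

\begin{corollary}\label{pairs} Fix $\xi\geqslant1$. Let $C=2$ if $\omega\xi=\xi$, and $C=4$ otherwise. The pairs $(\sigma_\xi(K),\tau_\xi(K))$, for $K$ a $w^*$ compact subset of a dual space, are exactly the pairs $(a,b)$ with $0\leqslant b\leqslant a\leqslant Cb$.
\end{corollary}

The inequalities are proved in Section 3, and the sets are constructed in Section 4.

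\section{The Hausdorff derivation}

For bounded $A\subset X^*$, let $\chi(A)$ be the infimum of those $r>0$ for which $A\subset F+rB_{X^*}$ with $F\subset X^*$ finite. Then $\chi(A)\leqslant\diam(A)$ and $\chi(A\cup B)=\max\{\chi(A),\chi(B)\}$. If $E\subset X^*$ is a finite dimensional subspace and $A\neq\varnothing$, the Hahn--Banach theorem gives the classical estimate
\begin{equation}\label{dual}\chi(A)\leqslant\sup_{f\in A}\operatorname{dist}(f,E)=\sup\{f(x):f\in A,\ x\in B_X\cap E_\perp\}.\end{equation}
For $K$ compact, let $h_\ee(K)$ be the compact set of those $f\in K$ such that $\chi(K\cap W)\geqslant\ee$ for all neighborhoods $W$ of $f$. Up to normalization, this is the fragment derivation $[\sigma]'_\ee$ of \cite{LPR}.

We use the following routine facts without comment. Both $s^\xi_\ee$ and $h^\xi_\ee$ preserve inclusions, commute with translations, and are homogeneous in $(K,\ee)$. They are local: if two compact sets agree on an open set, so do their derived sets. The derived sets lie in $K^{(\xi)}$, and the first empty one never occurs at a limit ordinal. They are unchanged if $X^*$ is embedded in $Z^*$ by the adjoint of a norm one projection of $Z$ onto $X$. Finally, $h_\ee(K)=\varnothing$ if and only if $\chi(K)<\ee$, and $h_\ee^\xi(K\cup L)=h^\xi_\ee(K)\cup h_\ee^\xi(L)$.

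We obtain upper estimates from the next criterion, which is immediate by induction on $\xi$.

\begin{lemma}\label{rank} Let $\rho$ be an ordinal valued function on a compact set $K$. Suppose each $f\in K$ has a relative neighborhood $W$ on which $\rho\leqslant\rho(f)$ and for which $A=\{g\in W:\rho(g)=\rho(f)\}$ has $\chi(A)<\ee$. Then $h_\ee^\xi(K)\subset\{\rho\geqslant\xi\}$ for all $\xi$. If always $A=\{f\}$, then $K^{(\xi)}\subset\{\rho\geqslant\xi\}$.
\end{lemma}

\begin{lemma}\label{exact} Let $K\subset X^*$ be compact and $0<\delta<\ee$. For every ordinal $\xi$,
$$(\hhh^K_\ee)^\xi_w\subset\hhh_\ee^{h^\xi_\ee(K)}\subset(\hhh^K_\delta)^\xi_w.$$
Consequently, $\tau_\xi(K)=\sup\{\ee>0:h_\ee^\xi(K)\neq\varnothing\}$. Also, $\tau_\xi(B_{Y^*})=\tau_\xi(B_{X^*})$ for every closed subspace $Y$ of finite codimension in $X$.
\end{lemma}

\begin{proof} We prove the first inclusion by induction. The limit step follows from compactness. For the successor step it suffices to show $(\hhh^L_\ee)'_w\subset\hhh_\ee^{h_\ee(L)}$ for $L$ compact. Suppose $t\notin\hhh_\ee^{h_\ee(L)}$. The compact set $A=\{f\in L:f\geqslant\ee\text{ on }t\}$ misses $h_\ee(L)$, so $A\subset F+rB_{X^*}$ with $F$ finite and $r<\ee$. If $x\in B_X$ and $|g(x)|<\ee-r$ for all $g\in F$, then $f(x)<\ee$ for all $f\in A$, so $t\cat x\notin\hhh^L_\ee$. Hence $t\notin(\hhh^L_\ee)'_w$.

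Next, let $Y$ have finite codimension and put $\gggg=\hhh^K_\delta\cap B_Y^{<\nn}$. We claim that if $t\in B_Y^{<\nn}$ and some $f\in h^\xi_\ee(K)$ is greater than $\delta$ on $t$, then $t\in(\gggg)^\xi_w$. Only the successor step needs an argument. Let $f\in h_\ee^{\xi+1}(K)$ be greater than $\delta$ on $t$. Then $A=\{g\in h^\xi_\ee(K):g>\delta\text{ on }t\}$ has $\chi(A)\geqslant\ee$. Any weak neighborhood $U$ of $0$ contains $E_\perp$ for some finite dimensional $E\supset Y^\perp$. By \eqref{dual}, there are $g\in A$ and $x\in B_Y\cap U$ with $g(x)>\delta$. By the inductive hypothesis $t\cat x\in(\gggg)^\xi_w$, which proves the claim.

The case $Y=X$ gives the second inclusion, and hence the formula for $\tau_\xi(K)$. If $K=B_{X^*}$, then $\gggg=\hhh^{B_{Y^*}}_\delta$, and the claim gives $\tau_\xi(B_{Y^*})\geqslant\tau_\xi(B_{X^*})$. The reverse inequality is clear.
\end{proof}

We also recall from the proof of \cite[Lemma 4.5]{C1} that
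\begin{equation}\label{adjoint}\tau_\xi(T^*K)\leqslant\tau_\xi(K)\quad\text{whenever }\|T\|\leqslant1.\end{equation}
Indeed, $T$ maps $(\hhh^{T^*K}_\ee)^\xi_w$ into $(\hhh^K_\ee)^\xi_w$, by induction on $\xi$.

The last inclusion below trades a finite cover for finitely many derivations. Arguments in this spirit are familiar in renorming theory; see \cite{GOOT,R}.

\begin{lemma}\label{compare} For $K$ compact, $0<\delta<\ee$, and every ordinal $\xi$,
$$h_\ee^\xi(K)\subset s^\xi_\delta(K),\qquad s^\xi_{4\ee}(K)\subset h^\xi_\ee(K),\qquad s^{\omega\xi}_{2\ee}(K)\subset h^\xi_\ee(K).$$
\end{lemma}

\begin{proof} By iteration, it is enough to treat $\xi=1$. The first inclusion holds because $\chi\leqslant\diam$. Let $f\in K\setminus h_\ee(K)$. There is an open neighborhood $W$ of $f$ such that $K\cap W$ is covered by closed balls $B_1,\ldots,B_n$ of radius $r<\ee$. For $g\in K\cap W$, let $W_g$ be $W$ with all those balls removed which do not contain $g$. Since the balls are $w^*$ closed, $W_g$ is a neighborhood of $g$. Each point of $K\cap W_f$ is within $2r$ of $f$, so $f\notin s_{4\ee}(K)$.

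Let $N(g)$ be the number of indices $i$ with $g\in B_i$. We show by induction on $j$ that $N>j$ on $s^j_{2\ee}(K)\cap W$. This is clear for $j=0$. Assume it for $j$, and let $g\in s^j_{2\ee}(K)\cap W$ have $N(g)=j+1$. A point of $s^j_{2\ee}(K)\cap W_g$ lies in at least $j+1$ balls, all of which contain $g$. So it lies in every ball containing $g$. Thus $\diam(s^j_{2\ee}(K)\cap W_g)\leqslant2r$, and $g\notin s_{2\ee}^{j+1}(K)$. This completes the induction. Taking $j=n$, we get $f\notin s^\omega_{2\ee}(K)$.
\end{proof}

\section{Extremal structures}

We construct two families of sets. The first has $\sigma_\xi=\tau_\xi$, while the second makes $\tau_\zeta$ as small as Lemma \ref{compare} allows.

\begin{lemma}\label{P} For each ordinal $\xi\geqslant1$ there is a compact set $P_\xi$ of diameter $1$ in a dual space, with $P_\xi^{(\xi)}=\{0\}$ and $\tau_\xi(P_\xi)=1$. There is also a compact set $P_\infty\ni0$ of diameter $1$ with $\tau_\xi(P_\infty)=1$ for all $\xi$.
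\end{lemma}

\begin{proof} Let $S=[0,\omega^\xi]$ and $t_0=\omega^\xi$ in the first case, and let $S=[0,1]$ and $t_0=0$ in the second. Give $\{x\in C(S):x(t_0)=0\}$ the equivalent norm $\max x-\min x$. The set $P$ of evaluation functionals is homeomorphic to $S$, with $t_0$ corresponding to $0$, and $\diam(P)\leqslant1$.

Any infinite subset of $S$ contains points $t_n$ which have pairwise disjoint neighborhoods missing $t_0$. Choose continuous functions $x_n$ supported in these neighborhoods, with $0\leqslant x_n\leqslant1=x_n(t_n)$. They form a normalized weakly null sequence. It follows that $\chi(A)=1$ for every infinite $A\subset P$. Therefore $h_1^\zeta(P)=P^{(\zeta)}$ for all $\zeta$, and Lemma \ref{exact} applies.
\end{proof}

Write each ordinal as $\eta=\omega q(\eta)+r(\eta)$ with $r(\eta)$ finite. Let $c$ be the space of convergent sequences, with coordinate functionals $e_n^*$ and limit functional $e_\infty^*$. Put
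$$d_n=\tfrac12(e_n^*-e_\infty^*),\qquad D=\{0\}\cup\{\pm d_n:n\in\nn\}.$$
Then $\|d_n\|=1$ and $d_n\to0$, so $D$ is compact and its non-zero points are isolated. Regard $D^r$ as a subset of the unit ball of $\ell_\infty^r(c^*)=\ell_1^r(c)^*$. Each of its points is within $1/2$ of the finite set $\{0,\pm e^*_\infty/2\}^r$, so
\begin{equation}\label{half}\chi(D^r)\leqslant1/2.\end{equation}
We stack copies of these sets along a well-founded tree.

Fix $\xi\geqslant1$. A \emph{site} is a sequence $p=(\eta_1,v_1,\ldots,\eta_{k-1},v_{k-1},\eta_k)$, $k\geqslant1$, in which the $\eta_i\leqslant\xi$ are successor ordinals, $q(\eta_1)>\cdots>q(\eta_k)$, and $v_i\in D^{r(\eta_i)}\setminus\{0\}$. Let $p_i$ be the initial segment of $p$ ending with $\eta_i$. Put $q(p)=q(\eta_k)$, $r(p)=r(\eta_k)$, and $E_p=\ell_1^{r(p)}(c)$. For $v\in D^{r(p)}\setminus\{0\}$, define a functional on the finitely supported families $x=(x_p)$, $x_p\in E_p$, by
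$$f_{p,v}(x)=\sum_{i<k}v_i(x_{p_i})+v(x_p).$$
Let $Q_\xi$ consist of $0$ and all the $f_{p,v}$. Let $X_\xi$ be the completion of the finitely supported families under
$$\|x\|=\max\Bigl\{\sup_p\|x_p\|,\ |x|\Bigr\},\qquad\text{where }|x|=\sup_{f\in Q_\xi}|f(x)|.$$
Each $E_p$ lies isometrically in $X_\xi$, and the projection onto it has norm one. For $f\in X_\xi^*$, write $f(p)$ for the restriction of $f$ to $E_p$. On bounded sets, $w^*$ convergence is $w^*$ convergence at each site.

\begin{lemma}\label{Q} The set $Q_\xi\subset B_{X_\xi^*}$ is compact and has the following properties.
\begin{enumerate}[(i)]
\item $0\in s_\ee^\xi(Q_\xi)$ for all $\ee<2$.
\item $Q_\xi^{(\xi)}=\{0\}$.
\item If $\ee>1/2$, then $\chi(h_\ee^{q(\xi)}(Q_\xi))\leqslant1/2$, and hence $h_\ee^\eta(Q_\xi)=\varnothing$ for $\eta>q(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof} Consider these conditions on $f\in B_{X^*_\xi}$: $f(p)\in D^{r(p)}$ for all $p$; if $f(p)\neq0$, then $f(p_i)=v_i$ for all $i<k$; and $f$ vanishes on at least one of any two distinct sites which differ only in their last entry. They define a closed set containing $Q_\xi$. They also force the support of $f$ to be totally ordered by extension, and hence finite, since $q$ decreases. So they characterize $Q_\xi$, which is therefore compact.

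Let $z(v)$ be the number of zero coordinates of $v$. Define
$$\rho(0)=\xi,\qquad\rho(f_{p,v})=\omega q(p)+z(v)<\eta_1.$$

$(i)$ We show by induction that $\{\rho\geqslant\eta\}\subset s^\eta_\ee(Q_\xi)$. For the successor step, given $f$ with $\rho(f)\geqslant\eta+1$, it suffices to find $f_n^\pm\to f$ in $Q_\xi$ with $\rho(f^\pm_n)\geqslant\eta$ and $\|f_n^+-f_n^-\|=2$. If $f=f_{p,v}$ and $z(v)>0$, replace one zero coordinate of $v$ by $\pm d_n$. This lowers $\rho$ by exactly one. If $f=f_{p,v}$ and $z(v)=0$, then $q(\eta+1)<q(p)$, so $p'=p\cat(v,\eta+1)$ is a site. If $f=0$, let $p'=(\eta+1)$. In the last two cases take $f_n^\pm=f_{p',(\pm d_n,0,\ldots,0)}$, for which $\rho(f^\pm_n)=\eta$.

$(ii)$ Let $W_{p,v}$ be the set of $f\in Q_\xi$ such that $f(p)$ agrees with $v$ at the non-zero coordinates of $v$. This is a relative neighborhood of $f_{p,v}$. Each of its other points is either $f_{p,v'}$ with $z(v')<z(v)$, or $f_{p',v'}$ with $p'$ properly extending $p$, so that $q(p')<q(p)$. Thus Lemma \ref{rank} applies to $\rho$, using $Q_\xi$ itself as the neighborhood of $0$. We get $Q_\xi^{(\eta)}\subset\{\rho\geqslant\eta\}$ for all $\eta$, and with $(i)$ this gives $(ii)$.

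$(iii)$ We apply Lemma \ref{rank} to $q\circ\rho$, with the same neighborhoods. The points of $W_{p,v}$ where $q\circ\rho=q(p)$ lie in a translate of $D^{r(p)}\subset E_p^*$. The points of $Q_\xi$ where $q\circ\rho=q(\xi)$ are $0$ and the $f_{p,v}$ with $p=(\omega q(\xi)+r)$, $1\leqslant r\leqslant r(\xi)$. By \eqref{half}, all of these sets have $\chi\leqslant1/2$. By Lemma \ref{rank}, the last of them contains $h_\ee^{q(\xi)}(Q_\xi)$.
\end{proof}

We also put $Q_\infty=B_{\ell_\infty}\subset\ell_1^*$, so that $s_\ee(Q_\infty)=Q_\infty$ for all $\ee<2$.

\begin{proof}[Proof of Theorem \ref{main}] By compactness and Lemma \ref{exact}, $(\sigma_\xi(K))$ and $(\tau_\xi(K))$ are profiles. Lemmas \ref{exact} and \ref{compare} give the inequalities in $(ii)$. If $o_w(\hhh^K_\delta)=\xi$, the same lemmas give $s^{\omega\xi}_{2\ee}(K)\subset h_\ee^\xi(K)=\varnothing$, which is \eqref{new}.

Now assume $(ii)$. Being monotone, both profiles are constant from some ordinal $\Xi$ on. Call the final values $a_\infty$ and $b_\infty$. For $\xi\in[1,\Xi]\cup\{\infty\}$, call $b_\xi P_\xi$ and $\frac12a_\xi Q_\xi$ the \emph{pieces of level} $\xi$. Let $X$ be the $\ell_1$ sum of the underlying spaces, with one summand for each piece, and let $K\subset X^*$ be the union of the pieces. Then $K$ is the bounded set of functionals which belong to the given piece in each coordinate and have at most one non-zero coordinate. So $K$ is compact. Lemmas \ref{P} and \ref{Q}, and the choice of $Q_\infty$, give $\sigma_\zeta(K)\geqslant a_\zeta$ and $\tau_\zeta(K)\geqslant b_\zeta$ for all $\zeta$.

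All four families are profiles, so it is enough to prove the reverse inequalities for $\zeta=\eta+1$. Each piece, with $0$ removed, is relatively open in $K$. The pieces of level at most $\eta$ have $\eta$-th Cantor--Bendixson derivative contained in $\{0\}$. Therefore, with $d$ standing for $s_\ee$ or $h_\ee$,
\begin{equation}\label{union}d^\eta(K)\subset\{0\}\cup\bigcup\{d^\eta(L):L\text{ is a piece of level at least }\zeta\}.\end{equation}
Each piece of level at least $\zeta$ contains $0$ and has diameter at most $a_\zeta$. Since $X^*$ is an $\ell_\infty$ sum, the union of these pieces also has diameter at most $a_\zeta$. Thus $s_\ee^\zeta(K)=\varnothing$ for $\ee>a_\zeta$, and $\sigma_\zeta(K)\leqslant a_\zeta$.

Next, fix $\ee>\ee'>b_\zeta$. We have $\omega\zeta=\omega\eta+\omega$ and $a_{\omega\zeta}\leqslant2b_\zeta$, so $a_{\omega\eta+m}<2\ee'$ for some $m\in\nn$. The pieces $b_\xi P_\xi$ with $\xi\geqslant\zeta$, and the pieces $\frac12a_\xi Q_\xi$ with $\xi\geqslant\omega\eta+m$, all lie in $\ee'B_{X^*}$. The remaining pieces in \eqref{union} are $L=\frac12a_\xi Q_\xi$ with $\zeta\leqslant\xi<\omega\eta+m$. For these, $a_\xi/4\leqslant b_\zeta<\ee$, so Lemma \ref{Q}$(iii)$ applies after scaling. It shows that $h_\ee^\eta(L)=\varnothing$ if $\xi<\omega\eta$, and that $\chi(h^\eta_\ee(L))\leqslant a_\xi/4<\ee'$ for the finitely many other $\xi$. Hence $\chi(h^\eta_\ee(K))\leqslant\ee'$ and $h^\zeta_\ee(K)=\varnothing$. This gives $\tau_\zeta(K)\leqslant b_\zeta$.
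\end{proof}

\begin{proof}[Proof of Corollary \ref{pairs}] Necessity follows from Theorem \ref{main}. Suppose $0\leqslant b\leqslant a\leqslant Cb$. Put $a_\zeta=b_\zeta=0$ for $\zeta>\xi$ and $a_\zeta=a$ for $\zeta\leqslant\xi$. Put $b_\zeta=\max\{b,a/2\}$ for $\zeta\leqslant q(\xi)$ and $b_\zeta=b$ for $q(\xi)<\zeta\leqslant\xi$. These families satisfy Theorem \ref{main}$(ii)$, and $(a_\xi,b_\xi)=(a,b)$.
\end{proof}

\section{Applications to convex sets}

Call a hereditary tree on $B_X$ \emph{convex} if it contains all convex blocks of its members. The trees $\hhh^K_\ee$ are convex, and convexity passes from $\gggg$ to $(\gggg)^\xi_w$ and to $\gggg(t)$.

\subsection{Convex hulls} At the levels $\omega^\alpha$, passing to the convex hull costs nothing.

\begin{theorem}\label{hull} For every compact $K\subset X^*$ and every ordinal $\alpha$, $\tau_{\omega^\alpha}(\overline{\operatorname{co}}^{w^*}K)=\tau_{\omega^\alpha}(K)$.
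\end{theorem}

\begin{remark} This is an isometric form of Causey's theorem \cite{C2} that $Sz(\overline{\operatorname{co}}^{w^*}K)$ is the least power of $\omega$ not less than $Sz(K)$; see also \cite{LPR}. The next lemma is close to the repeated averages results of \cite{C2,C3}. We need the exact constant, so we give a direct proof.
\end{remark}

\begin{lemma}\label{average} Let $\mu=\omega^\alpha$, let $K_1,\ldots,K_l\subset X^*$ be compact, and let $a_i>\tau_\mu(K_i)$. If $\gggg$ is a convex tree with $o_w(\gggg)>\mu$, there is $x$ with $(x)\in\gggg$ and $f(x)<a_i$ for all $f\in K_i$ and all $i$.
\end{lemma}

\begin{proof} The set $\bigcup_ia_i^{-1}K_i$ has empty $h^\mu_\ee$ derivative for some $\ee<1$. So it suffices to prove the following by induction on $\alpha$: if $h_\ee^{\omega^\alpha}(L)=\varnothing$, $a>\ee$, and $\gggg$ is convex with $o_w(\gggg)>\omega^\alpha$, then some $(x)\in\gggg$ has $f(x)<a$ for all $f\in L$.

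If $\alpha=0$, then $L\subset F+\ee B_{X^*}$ with $F$ finite, and we choose $(x)\in\gggg$ with $|g(x)|<a-\ee$ for $g\in F$. If $\alpha$ is a limit, then $h_\ee^{\omega^\beta}(L)=\varnothing$ for some $\beta<\alpha$, and the inductive hypothesis applies.

Let $\alpha=\beta+1$, $\kappa=\omega^\beta$, and $L_j=h_\ee^{\kappa j}(L)$. Choose $m\in\nn$ with $L_m=\varnothing$. Fix $\ee<a'<a$ and $n\in\nn$. We choose $x_1,\ldots,x_n$ so that, for $0\leqslant i\leqslant n$, we have $(x_1,\ldots,x_i)\in(\gggg)_w^{\kappa(n-i)}$ and
\begin{equation}\label{count}N_i(f):=|\{k\leqslant i:f(x_k)\geqslant a'\}|<m-j\qquad(f\in L_j,\ 0\leqslant j\leqslant m).\end{equation}
This holds for $i=0$. Suppose it holds for some $i<n$. For $j<m$, the set $A_j=\{f\in L_j:N_i(f)\geqslant m-j-1\}$ is compact, and it misses $L_{j+1}=h_\ee^\kappa(L_j)$ by \eqref{count}. Thus $h^\kappa_\ee(\bigcup_jA_j)=\varnothing$. Apply the inductive hypothesis to this union and the tree $(\gggg)_w^{\kappa(n-i-1)}(x_1,\ldots,x_i)$. We obtain $x_{i+1}$ with $f(x_{i+1})<a'$ for $f\in\bigcup_jA_j$, and so \eqref{count} holds for $i+1$.

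Finally, $x=\frac1n\sum_kx_k$ satisfies $(x)\in\gggg$ and $f(x)\leqslant a'+m\|f\|/n$ for all $f\in L$. This is less than $a$ if $n$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}] Let $M=\overline{\operatorname{co}}^{w^*}K$. Suppose $\tau_{\omega^\alpha}(K)<\ee<\tau_{\omega^\alpha}(M)$. Lemma \ref{average} gives $(x)\in\hhh^M_\ee$ with $\max_{f\in M}f(x)=\max_{f\in K}f(x)<\ee$, which is absurd. The other inequality holds because $K\subset M$.
\end{proof}

\subsection{Dual unit balls} We write $\sigma_\xi(X)$ and $\tau_\xi(X)$ for $\sigma_\xi(B_{X^*})$ and $\tau_\xi(B_{X^*})$.

\begin{theorem}\label{balls} Write the ordinal $\xi\geqslant1$ as $\xi=\omega^\omega\gamma+\nu$ with $\nu<\omega^\omega$, and let
$$C(\xi)=\begin{cases}2&\text{if }\nu=0,\text{ or if }\xi\in\{1,\omega\},\\ 3&\text{if }\gamma>0\text{ and }\nu\in\{1,\omega\},\\ 4&\text{otherwise.}\end{cases}$$
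Then $\sigma_\xi(X)\leqslant C(\xi)\tau_\xi(X)$ for every Banach space $X$. For each $\xi$, equality holds for some $X$ with $\sigma_\xi(X)=2$.
\end{theorem}

\begin{remark} The theorem concerns the constant $4$ only. For dual unit balls, we have not determined the best constant in the opposite inequality $\tau_\xi(X)\leqslant\sigma_\xi(X)$.
\end{remark}

The upper estimates rest on the following lemma. Its proof is the blocking argument of James \cite{J}, in the form used for constant reduction in \cite[Theorem 5.6]{C1}.

\begin{lemma}\label{block} Let $\nu\in\{1,\omega\}$ and $0\leqslant\lambda\leqslant1$. If $L\subset B_{X^*}$ is compact and $\tau_\nu(L)>0$, then
$$\tau_\nu(\lambda L+(1-\lambda)B_{X^*})\geqslant\lambda\tau_\nu(L)+1-\lambda.$$
\end{lemma}

\begin{proof} Fix $0<a<\tau_\nu(L)<b$, and put $r=a/b$ and $\gggg=\hhh^L_a$, so that $o_w(\gggg)>\nu$. Let $\gggg_1$ consist of the members of $\gggg$ whose convex hulls miss $rB_X$. Let $\gggg_2$ consist of the members of $\gggg$ with all entries in $rB_X$. Both are hereditary. Since $\gggg_2=r\hhh^L_b$, we have $m:=o_w(\gggg_2)\leqslant\nu$.

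Suppose that $k:=o_w(\gggg_1)\leqslant\nu$ as well. Then $k$ and $m$ are finite, and $km\leqslant\nu$. We show by induction on $j$ that each $t\in(\gggg)^{kj}_w$ with entries in $rB_X$ belongs to $(\gggg_2)^j_w$. Let $t\in(\gggg)_w^{kj+k}$ have entries in $rB_X$, and let $U$ be a convex weak neighborhood of $0$. The tree $\fff=\{u\in U^{<\nn}:t\cat u\in(\gggg)_w^{kj}\}\subset\gggg$ has weak order greater than $k$, so it is not contained in $\gggg_1$. Thus some $u\in\fff$ has a convex combination $x\in rB_X$. Then $x\in U$ and $t\cat x\in(\gggg)_w^{kj}$, so $t\cat x\in(\gggg_2)^j_w$. Hence $t\in(\gggg_2)_w^{j+1}$, completing the induction. It follows that $o_w(\gggg)\leqslant km\leqslant\nu$, a contradiction.

Therefore $o_w(\gggg_1)>\nu$. By the Hahn--Banach theorem, for each $t\in\gggg_1$ some $g\in B_{X^*}$ is at least $r$ on $t$. So $\gggg_1\subset\hhh^M_{\lambda a+(1-\lambda)r}$, where $M=\lambda L+(1-\lambda)B_{X^*}$. Now let $a$ and $b$ tend to $\tau_\nu(L)$.
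\end{proof}

The examples will be finite sums of the spaces of Section 4.

\begin{lemma}\label{product} Let $A\subset X^*$ and $B\subset Y^*$ be compact. Norm $X\oplus Y$ so that the canonical inclusions are isometric and the canonical projections are contractive.
\begin{enumerate}[(i)]
\item $s_\ee^\xi(A)\times s_\ee^\zeta(B)\subset s_\ee^{\xi\oplus\zeta}(A\times B)$.
\item For the $\ell_1$ sum, if $h_\ee^{\xi+1}(A)$ and $h_\ee^{\zeta+1}(B)$ are empty, so is $h_\ee^{(\xi\oplus\zeta)+1}(A\times B)$.
\end{enumerate}
\end{lemma}

\begin{proof} $(i)$ We use induction on $\xi\oplus\zeta$. For $\xi'<\xi$, the left side lies in $s_\ee(s_\ee^{\xi'}(A)\times s^\zeta_\ee(B))\subset s_\ee^{(\xi'\oplus\zeta)+1}(A\times B)$. The same holds with the factors exchanged. This suffices, because $\xi\oplus\zeta$ is the least ordinal greater than all $\xi'\oplus\zeta$ and $\xi\oplus\zeta'$ with $\xi'<\xi$, $\zeta'<\zeta$.

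$(ii)$ Let $\rho_A(f)$ be the largest $\eta$ with $f\in h^\eta_\ee(A)$, and define $\rho_B$ similarly. Both satisfy the hypothesis of Lemma \ref{rank}. The natural sum is strictly increasing in each variable, and $\chi(A'\times B')\leqslant\max\{\chi(A'),\chi(B')\}$ in the maximum norm. So $(f,g)\mapsto\rho_A(f)\oplus\rho_B(g)$ satisfies that hypothesis too.
\end{proof}

Below, $\mu$ is a power of $\omega$, possibly $1$. For $\nu\in\{1,\omega\}$ with $\nu\leqslant\mu$, let $X_{\mu,\nu}$ be $X_\nu\oplus X_\mu$ with the norm
$$\|(x,y)\|=\max\{\|x\|,\ \|y\|,\ |x|+|y|\}.$$

\begin{lemma}\label{examples} We have $\sigma_\mu(X_\mu)=\sigma_{\mu+\nu}(X_{\mu,\nu})=2$. Moreover:
\begin{enumerate}[(i)]
\item $\tau_{\mu+1}(X_\mu)\leqslant1/2$.
\item $\tau_\mu(X_\mu)\leqslant1/2$ if $\omega<\mu<\omega^\omega$.
\item $\tau_{\mu+\nu}(X_{\mu,\nu})\leqslant1/2$ if $\mu\leqslant\omega$, and $\tau_{\mu+\nu}(X_{\mu,\nu})\leqslant2/3$ if $\mu>\omega$.
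\end{enumerate}
\end{lemma}

\begin{proof} The dual balls contain $Q_\mu$ and $Q_\nu\times Q_\mu$, respectively. So the first statement follows from Lemmas \ref{Q} and \ref{product}$(i)$.

Note that $X_1=c$. By Lemma \ref{exact}, in estimating $\tau$ we may replace it by $c_0$, where $|x|=\|x\|/2$, and we do so. For finite $J\subset\nn$, let $\Pi_J$ be the coordinate projection of $c_0$. For $\mu\geqslant\omega$ and $J$ a finite set of successor ordinals below $\mu$, let $\Pi_J$ be the projection of $X_\mu$ onto the sites with first entry in $J$. In all cases $\Pi_Jx\to x$ as $J$ increases, and
\begin{equation}\label{max}\|x\|=\max\{\|\Pi_Jx\|,\|x-\Pi_Jx\|\},\qquad|x|=\max\{|\Pi_Jx|,|x-\Pi_Jx|\}.\end{equation}

If a seminorm is the maximum over a compact set $L$, we call $\tau_\zeta(L)$ its \emph{$\zeta$-size}, for this choice of $L$. We need four estimates on $X_\mu$. They use that $Sz(c_0)=\omega$ and that each $E_p$ is isomorphic to $c_0$.

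\begin{enumerate}[(a)]
\item If $\mu<\omega^\omega$, then $|\cdot|$ has $\mu$-size at most $1/2$. Take $L=Q_\mu\cup-Q_\mu$, and use Lemma \ref{Q}$(iii)$ and $q(\mu)<\mu$.
\item The seminorm $\sup_p\|x_p\|$ has $(\omega+1)$-size $0$. Indeed, $L=\bigcup_pB_{E_p^*}$ is compact and each $B_{E_p^*}\setminus\{0\}$ is relatively open, so $h_\ee^\omega(L)\subset\{0\}$ for all $\ee$.
\item If $\nu\in\{1,\omega\}$ and $\nu<\mu$, the norm of $X_\nu$ has $\mu$-size $0$. This is clear for $\nu=1$. The norm of $X_\omega$ is the seminorm in (b).
\item The seminorm $\|\Pi_Jx\|$ has $\mu$-size $0$. For $\mu=1$ the range of $\Pi_J$ is finite dimensional, and for $\mu=\omega$ it is isomorphic to $c_0$. For $\mu>\omega$, combine (b) with the following observation. The compact set $\{0\}\cup\{f_{p,v}:\eta_1\in J\}$ has Cantor--Bendixson derivative of order $\max J<\mu$ contained in $\{0\}$, by the proof of Lemma \ref{Q}$(ii)$.
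\end{enumerate}
By \eqref{adjoint}, these estimates survive composition with the projections of $X_{\mu,\nu}$ onto its summands. Lemma \ref{average} lets us use finitely many of them at once. Let $\hhh$ be the tree $\hhh^B_\ee$, where $B$ is the dual ball under consideration. All convex combinations of members of $\hhh$ have norm at least $\ee$. Fix a small $\theta>0$.

$(i)$ Suppose $o_w(\hhh)>\mu+1$. Choose $(x)\in(\hhh)^\mu_w$, and $J$ with $\|x-\Pi_Jx\|<\theta$. By (d) and Lemma \ref{average}, there is $x'$ with $(x,x')\in\hhh$ and $\|\Pi_Jx'\|<\theta$. By \eqref{max}, $2\ee\leqslant\|x+x'\|\leqslant1+2\theta$.

$(ii)$ If $o_w(\hhh)>\mu$, then (a), (b), and Lemma \ref{average} give $(x)\in\hhh$ with $\ee\leqslant\|x\|<\frac12+\theta$.

$(iii)$ Suppose $o_w(\hhh)>\mu+\nu$. Apply Lemma \ref{average} and (a) at level $\nu$ to the tree $(\hhh)^\mu_w$. We obtain $z=(x,y)$ with $(z)\in(\hhh)^\mu_w$ and $|x|<\frac12+\theta$, and also $|y|<\frac12+\theta$ if $\mu=\nu$. Choose $I,J$ with $\|x-\Pi_Ix\|<\theta$ and $\|y-\Pi_Jy\|<\theta$. Now apply Lemma \ref{average} at level $\mu$ to $\hhh(z)$. We obtain $z'=(x',y')$ with $(z,z')\in\hhh$ and $\|\Pi_Jy'\|<\theta$, such that in addition
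\begin{itemize}
\item $|y'|<\frac12+\theta$, if $\mu\leqslant\omega$;
\item $|x'|<\frac12+\theta$ and $\|\Pi_Ix'\|<\theta$, if $\mu=\nu$;
\item $\|x'\|<\theta$, if $\mu>\nu$.
\end{itemize}
Recall that $|x|+|y|\leqslant1$ and $|y'|\leqslant1$. By \eqref{max}, up to errors bounded by an absolute multiple of $\theta$,
\begin{align*}
2\ee&\leqslant\|z+z'\|\leqslant\max\{1,\ \max\{|x|,|x'|\}+\max\{|y|,|y'|\}\}\leqslant1&&(\mu=\nu),\\
2\ee&\leqslant\|z+z'\|\leqslant\max\{1,\ |x|+\max\{|y|,|y'|\}\}\leqslant1&&(\nu<\mu=\omega),\\
3\ee&\leqslant\|2z+z'\|\leqslant\max\{2,\ 2|x|+\max\{2|y|,|y'|\}\}\leqslant2&&(\mu>\omega).
\end{align*}
Letting $\theta\to0$ in each part finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}] We begin with the inequality. Corollary \ref{pairs} covers the cases $C(\xi)=4$ and $\nu=0$. If $\xi\in\{1,\omega\}$ and $\sigma_\xi(X)>0$, then $\tau_\xi(X)>0$. Lemma \ref{block} with $\lambda=0$ then gives $\tau_\xi(X)\geqslant1\geqslant\sigma_\xi(X)/2$.

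Now let $\xi=\xi_0+\nu$ with $\xi_0=\omega^\omega\gamma>0$ and $\nu\in\{1,\omega\}$. Put $B=B_{X^*}$, and suppose $s^\xi_\ee(B)\neq\varnothing$, which forces $\ee<2$. Let $L=s_\ee^{\xi_0}(B)$. Since $\omega\xi_0=\xi_0$, Lemma \ref{compare} gives $L\subset h^{\xi_0}_{\ee/2}(B)$. Hence, for each $g\in B$,
$$\tfrac23L+\tfrac13g\subset h^{\xi_0}_{\ee/3}(\tfrac23B+\tfrac13g)\subset h_{\ee/3}^{\xi_0}(B).$$
So $M=\frac23L+\frac13B$ lies in $h^{\xi_0}_{\ee/3}(B)$. On the other hand, $\tau_\nu(L)\geqslant\sigma_\nu(L)/4\geqslant\ee/4$, and Lemma \ref{block} gives $\tau_\nu(M)\geqslant\ee/6+1/3>\ee/3$. Thus $h^\xi_{\ee/3}(B)\supset h^\nu_{\ee/3}(M)\neq\varnothing$, and $\tau_\xi(X)\geqslant\ee/3$.

It remains to find $X$ with $\sigma_\xi(X)=2$ and $\tau_\xi(X)\leqslant2/C(\xi)$. If $C(\xi)=2$, take $X=\ell_1$. Otherwise write $\xi$ as a non-increasing finite sum of powers of $\omega$, which is also their natural sum. We select one or two terms, with sum $\pi$, and a space $Z$.

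If $C(\xi)=3$, select the last two terms $\mu\geqslant\omega^\omega$ and $\nu\in\{1,\omega\}$, and let $Z=X_{\mu,\nu}$. If $C(\xi)=4$ and some term $\mu$ satisfies $\omega<\mu<\omega^\omega$, select it and let $Z=X_\mu$. If $C(\xi)=4$ and there is no such term, then at least two terms lie in $\{1,\omega\}$. Select the last two, $\mu\geqslant\nu$, and let $Z=X_{\mu,\nu}$. In every case, Lemma \ref{examples} gives $\sigma_\pi(Z)=2$ and $\tau_\pi(Z)\leqslant2/C(\xi)$.

Let $\mu_1,\ldots,\mu_n$ be the other terms, if any, so that $\xi=\pi\oplus\mu_1\oplus\cdots\oplus\mu_n$. Put
$$X=Z\oplus_1X_{\mu_1}\oplus_1\cdots\oplus_1X_{\mu_n}.$$
Its dual ball is the product of the dual balls of the summands, so $\sigma_\xi(X)=2$ by Lemma \ref{product}$(i)$. Let $\ee>2/C(\xi)\geqslant1/2$. Then $h_\ee^\pi(B_{Z^*})=\varnothing$, so $h_\ee^{\pi'+1}(B_{Z^*})=\varnothing$ for some $\pi'<\pi$. By Lemma \ref{examples}$(i)$, $h_\ee^{\mu_i+1}(B_{X_{\mu_i}^*})=\varnothing$ for each $i$. Since $\pi'\oplus\mu_1\oplus\cdots\oplus\mu_n<\xi$, Lemma \ref{product}$(ii)$ gives $h_\ee^\xi(B_{X^*})=\varnothing$. Therefore $\tau_\xi(X)\leqslant2/C(\xi)$.
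\end{proof}

\end{document}
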